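\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Optimal Convergence Rates of Actual Play\\ in Monotone and Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how fast the strategies actually played can approach equilibrium in monotone games, without strong monotonicity or an interior equilibrium. First, we show that gradient play with a long, multiscale memory has equilibrium gap $\widetilde{\mathcal O}(\omega(1/t)+\delta)$ in every round $t$. Here $\omega$ is the modulus of continuity of the pseudo-gradient and $\delta$ bounds arbitrary feedback errors. In Lipschitz games the rule is time-invariant and has rate $\widetilde{\mathcal O}(1/t)$, whereas stationary linear rules with finite memory cannot beat $1/\sqrt t$. Second, we give an uncoupled, parameter-free actor-critic rule that works with any mirror map. In every Lipschitz monotone game it converges to a single equilibrium, with gap $\mathcal O(1/t)$. On simplices the constant is logarithmic in the number of actions, which was known only for linear payoffs. Finally, we prove that the exponent in the rate $t^{-\nu}$ for $\nu$-H\"older pseudo-gradients is optimal, even for centralized deterministic rules in concave potential games.
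\end{abstract}

\noindent\textbf{Key words.} Monotone Game, Potential Game, Last-Iterate Convergence, Mirror Map, Actor-Critic, Rate of Convergence

\section{Introduction}

Players who learn in a repeated game are paid according to the strategies they use in each round. A rate of convergence should therefore bound the error of the actual play at every time. Gao and Pavel \cite{GP} obtained such rates for mirror descent (MD), discounted MD and actor-critic (AC) dynamics in continuous time. Their rates are exponential and are expressed in the geometry of the players' mirror maps. They require an interior equilibrium, and either relative strong monotonicity or a perturbation that moves the equilibrium. Boundary equilibria and discrete time are left open in \cite{GP}.

The underlying question is how fast actual play can converge in an \emph{arbitrary} monotone game. We count rounds of play, since a continuous-time rate can be changed by rescaling time. There are three obstacles.
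\begin{enumerate}
\item Without strong monotonicity, MD can cycle \cite{MPP}. Averaging its trajectory produces a good strategy that nobody plays.
\item The fastest known remedies predict the next gradient. This needs a Lipschitz pseudo-gradient and accurate, timely feedback.
\item The analysis of these remedies is Euclidean. On a simplex it loses a polynomial factor in the number of actions, the very factor that mirror maps are meant to remove.
\end{enumerate}

\textit{Literature review.}
In Lipschitz monotone games, optimistic gradient play \cite{Popov} has last-iterate rate $\mathcal O(1/\sqrt t)$ \cite{COZ,GPD}. No stationary linear method with finite memory is faster \cite{GPD}. Anchoring with time-dependent weights \cite{Diak,YR} leads to the Euclidean rate $\mathcal O(1/t)$ of Cai and Zheng \cite{CZ}, which is optimal \cite{OX}. Slower rates under unbiased noise appear in \cite{ASAI,KA}. All these results assume a Lipschitz pseudo-gradient.

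Less is known in other geometries. The last iterate of optimistic multiplicative weights can be arbitrarily slow \cite{Forget}. Regularization gives nearly $1/t$ in matrix games, but only at a horizon fixed in advance \cite{CWC}. The closest result is due to Cai, Luo, Wei and Zheng \cite{CLWZ}, who obtain $\mathcal O(\log d/t)$ at all times in zero-sum polymatrix games with $d$ actions. Their players use running averages and recover unobserved gradients by linearity, and they note that this does not extend to concave payoffs. Best-response dynamics and their smoothed versions converge in monotone games in continuous time \cite{HS}. The corresponding discrete Frank--Wolfe iteration converges \cite{Hough}, and has a rate under a coercivity condition \cite{Harks}.

\textit{Contributions.}
We measure error by the standard equilibrium gap \eqref{eq:gap} and prove three theorems.

Theorem~\ref{thm:MG} shows that memory can replace both prediction and anchoring. Each player takes a plain projected gradient step from a fixed mixture of its own moving averages. If the pseudo-gradient has modulus of continuity $\omega$, the gap in round $t$ is at most $\omega(1/t)$ up to logarithms, in any dimension. Adversarial feedback errors are amplified only by logarithms, and irregular delays are allowed. In Lipschitz games the rule has constant coefficients, so the barrier of \cite{GPD} is due to finite memory and not to stationarity.

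Theorem~\ref{thm:AC} gives the rate $\mathcal O(1/t)$, with no logarithm of $t$, in every Lipschitz monotone game and for every mirror map. Each player sees one gradient of its own payoff per round and needs no constant of the game. The play converges to a single equilibrium. For monotone games, this removes the linearity assumption of \cite{CLWZ} and the Euclidean assumption of \cite{CZ}.

Theorem~\ref{thm:LB} shows that the exponent of Theorem~\ref{thm:MG} is optimal in every H\"older class, already in concave potential games. In particular, the accelerated rate $1/t^2$ of smooth optimization is impossible for the gap of actual play.

\textit{Paper organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:dyn} defines the two rules. Section~\ref{sec:mono} states their rates and Section~\ref{sec:pot} the lower bound. Section~\ref{sec:cases} gives applications and Section~\ref{sec:concl} concludes. The proofs are in Section~\ref{sec:app}.

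\section{Notation and preliminary concepts}\label{sec:prelim}

\textit{Convex Sets and Moduli.}
For a closed convex set $\Omega$, $\pi_\Omega$ is the Euclidean projection and $N_\Omega(x)=\{v:\ip{v}{y-x}\le0\ \forall y\in\Omega\}$ is the normal cone. A \emph{modulus} is a concave nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. Then $\omega(r)/r$ is nonincreasing, and $\omega(cr)\le(1+c)\omega(r)$ for $c\ge0$. A map $U$ \emph{has modulus} $\omega$ if $\|U(x)-U(x')\|_2\le\omega(\|x-x'\|_2)$ for all $x,x'$. The letter $C$ without indices denotes absolute constants, and $\log_+=\max\{\log,0\}$.

\textit{$N$-Player Monotone Games.}
Player $p\in\{1,\dots,N\}$ chooses $x^p$ in a compact convex set $\Omega^p\subset\R^{n_p}$. Its payoff $\mathcal U^p(x^p;x^{-p})$ is concave and differentiable in $x^p$. Let $\Omega=\prod_p\Omega^p\subset\R^n$, and let $U=(U^p)_p$, with $U^p=\nabla_{x^p}\mathcal U^p$, be the pseudo-gradient.

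\begin{assumption}\label{as:mono}
$U$ is continuous, and $\ip{U(x)-U(x')}{x-x'}\le0$ for all $x,x'\in\Omega$.
\end{assumption}

The \emph{gap} of a profile $x\in\Omega$ is
\begin{equation}\label{eq:gap}
\Gap(x)=\max_{y\in\Omega}\ip{U(x)}{y-x}.
\end{equation}
It bounds the sum of the players' gains from unilateral deviations, with equality when each payoff is linear in the player's own strategy. Its zeros are the Nash equilibria (NE), which form a nonempty compact convex set \cite{FP}. Our proofs use only $\Omega$ and $U$. They therefore also cover population games, where $U$ is the vector of payoffs and \eqref{eq:gap} is the exploitability. The game has a \emph{concave potential} if $U=\nabla P$ for a concave function $P$.

\section{Game Dynamics with Memory}\label{sec:dyn}

In round $t$ the profile $x_t$ is played, and each player then receives information about its own partial gradient. Both rules below are uncoupled: a player sees neither the strategies nor the gradients of the others. No gradient is evaluated at a profile that is not played.

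\textit{Multiscale Gradient Play.}
Fix $x_0\in\Omega$ and put $x_s=x_0$ for $s<0$. Let $g^p_t$ be the signal that player $p$ holds when choosing $x_t^p$. With exact feedback, $g_t=U(x_{t-1})$. For $t\ge1$ the rule is
\begin{equation}\label{eq:MG}
x^p_t=\pi_{\Omega^p}\Big(\sum_{j\ge0}\frac{\lambda_j}{2^j}\sum_{u=1}^{2^j}x^p_{t-u}+\gamma_tg^p_t\Big),
\qquad \lambda_j=\frac{(j+1)(j+2)}{2^{j+4}}.
\tag{MG}
\end{equation}
The weights $\lambda_j$ sum to one, and $\gamma_t>0$ is a step size. Thus (MG) is Euclidean MD, with the last strategy replaced by a mixture of the averages over the last $1,2,4,\dots$ rounds. The strategy played $u$ rounds ago has weight of order $u^{-2}\log^2u$. Such a memory resembles a fractional derivative, which is known to damp linear oscillations \cite{Mat}.

\textit{Optimistic Actor-Critic.}
The second rule uses a mirror map. Each player has its own norm on $\R^{n_p}$, and we put $\|x\|^2=\sum_p\|x^p\|^2$, with dual norm $\|\cdot\|_\star$.

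\begin{assumption}\label{as:reg}
The regularizer $\vartheta^p:\Omega^p\to[0,R^p]$, where $R^p>0$, is continuous and $1$-strongly convex in the norm of player $p$.
\end{assumption}

As in \cite{GP}, the mirror map is $C^p_\epsilon(z)=\argmax_{y\in\Omega^p}[\ip{z}{y}-\epsilon\vartheta^p(y)]$. Each player picks any $y_0^p=\bar x^p_0\in\Omega^p$ and any $\beta^p_1>0$. With $\alpha_t=2/(t+1)$, the rule for $t\ge1$ is
\begin{equation}\label{eq:OAC}
\begin{aligned}
x^p_t&=(1-\alpha_t)\bar x^p_{t-1}+\alpha_ty^p_{t-1},
&\qquad y^p_t&=C^p_{\alpha_t\beta^p_t}\big(U^p(x_t)\big),\\
\bar x^p_t&=(1-\alpha_t)\bar x^p_{t-1}+\alpha_ty^p_t,
&\beta^p_{t+1}&=\beta^p_t\Big(1+\frac{\|y^p_t-y^p_{t-1}\|^2}{32R^p}\Big).
\end{aligned}
\tag{OAC}
\end{equation}
Only $x_t$ is played. As in AC, the strategy is an average of outputs of the mirror map. Here, however, the map is applied to the current gradient, at a vanishing temperature. The latest output is counted twice, as a prediction of the next one. A player whose outputs oscillate raises its own temperature.

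\section{Rate of Convergence in General Monotone Games}\label{sec:mono}

\subsection{Multiscale Gradient Dynamics}

In this subsection $D>0$ bounds the Euclidean diameter of $\Omega$. One condition will cover rough payoffs, feedback errors and delays.

\begin{definition}\label{def:acc}
Let $\omega$ be a modulus and let $\delta_t\ge0$. The signals are \emph{$(\omega,\delta)$-accurate} if, for all $t\ge1$,
\[
\|g_t-U(x_t)\|_2\le\omega(v_t)+\delta_t,
\qquad\text{where } v_t=\max_{1\le s\le t}\frac st\,\|x_s-x_{s-1}\|_2 .
\]
\end{definition}

If $U$ has modulus $\omega$ and $\|g_t-U(x_{t-1})\|_2\le\delta_t$, then the signals are $(\omega,\delta)$-accurate. The errors may be biased and may be chosen by an adversary.

\begin{theorem}\label{thm:MG}
Let Assumption~\ref{as:mono} hold. Suppose that the players follow \eqref{eq:MG} with $(\omega,\delta)$-accurate signals and
\[
\gamma_t=\frac{D}{200\,t\,\omega(D/t)}.
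\]
Then for every $T\ge1$, with $\ell=3+\log_2T$,
\begin{equation}\label{eq:main}
\Gap(x_T)\le CD\Big(\ell^6\,\omega(D/T)+\ell^3\max_{1\le t\le T}\frac{\omega(D/T)}{\omega(D/t)}\,\delta_t\Big).
\end{equation}
\end{theorem}

The ratio in \eqref{eq:main} is at most one, so old errors are discounted.

\begin{corollary}\label{cor:MG}
Let Assumption~\ref{as:mono} hold and let $U$ have modulus $Lr^\nu$, where $0<\nu\le1$. Run \eqref{eq:MG} with $\gamma_t=(D/t)^{1-\nu}/(200L)$.
\begin{enumerate}
\item With exact feedback, $\Gap(x_t)\le CLD^{1+\nu}\,t^{-\nu}\log^6(t+1)$ for all $t\ge1$.
\item If $\nu=1$ and $\|g_t-U(x_{t-1})\|_2\le\delta$ for all $t$, where $\delta>0$, then
\[
\limsup_{t\to\infty}\Gap(x_t)\le CD\,\delta\log^3(2+LD/\delta).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For $\nu=1$ the step size is the constant $1/(200L)$, so the rule is time-invariant. It needs neither $\delta$ nor a common clock. Indeed, a player who has not yet started can be regarded as receiving the signal $0$. If all players start by round $t_0$, this adds only $\mathcal O(t_0\log^3t/t)$ to \eqref{eq:main}.
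\end{remark}

\begin{remark}
Suppose that the game is only $\mu$-hypo-monotone, that is, $\ip{U(x)-U(x')}{x-x'}\le\mu\|x-x'\|_2^2$. Monotonicity enters the proof only in \eqref{eq:pair}, whose right-hand side then grows by $\mu D$. Hence \eqref{eq:main} holds with $\delta_t+\mu D/2$ in place of $\delta_t$, and the players need not know $\mu$.
\end{remark}

\begin{remark}
The proof uses no Lyapunov function. We consider the velocity of play averaged over $2^j$ rounds, at the time when it is largest. At that time, monotonicity forces it to be only slightly larger than the velocity averaged over $2^{j+1}$ rounds. The losses add up over the scales instead of multiplying. At long scales the velocity is small because $\Omega$ is bounded. Testing a nonlocal equation at an extremal increment is an idea from the regularity theory of Kiselev, Nazarov and Volberg \cite{KNV}.
\end{remark}

\subsection{Optimistic Actor-Critic Dynamics}

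With exact feedback in a Lipschitz game, the logarithms of $t$, the Euclidean structure and the knowledge of $L$ can all be removed.

\begin{theorem}\label{thm:AC}
Let Assumptions~\ref{as:mono} and~\ref{as:reg} hold, and let $\|U(x)-U(x')\|_\star\le L\|x-x'\|$ on $\Omega$, with $L>0$. Under \eqref{eq:OAC}, for every $t\ge2$,
\begin{equation}\label{eq:ACrate}
\Gap(x_t)\le\frac{CK}{t},\qquad
K=\sum_pR^p\Big(\beta^p_1+L+L\log_+\frac{L}{\beta^p_1}\Big).
\end{equation}
Moreover, each $\beta^p_t$ has a finite limit $\beta^p_\infty$, and $x_t$ converges to the NE that minimizes $\sum_p\beta^p_\infty\vartheta^p(x^p)$.
\end{theorem}

\begin{remark}
If each $\beta_1^p$ is of order $L$, the bound is $CL\sum_pR^p/t$. In the Euclidean case this matches the lower bound of \cite{OX}. Underestimating $L$ costs only a logarithm in the constant. The equilibria may be non-unique and may lie on the boundary, and the regularizers may be steep.
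\end{remark}

\begin{remark}
The proof discretizes the Lyapunov argument of Hofbauer and Sandholm \cite{HS} for perturbed best responses, and is related to Nesterov's excessive gap technique \cite{Nes05}. It compares the gradients at two consecutive averages, so monotonicity can do the work that linearity does in \cite{CLWZ}. Reusing the last output follows Popov \cite{Popov}. Adapting a parameter to the movement of the iterates follows \cite{BL,ENV}.
\end{remark}

\section{Limits on the Rate in Games with Concave Potential}\label{sec:pot}

Suppose that the game has a concave potential with Lipschitz gradient. By regularization and acceleration, $t$ gradients suffice to \emph{compute} a profile with gap $\widetilde{\mathcal O}(1/t^2)$; see \cite{Nes12}. One might expect actual play to be accelerated too. We show that it cannot be.

A \emph{deterministic rule} chooses $x_t\in\Omega$, for $t\ge1$, as a function of $(P(x_s),\nabla P(x_s))_{s<t}$. It may be centralized, and it may depend on $\Omega$ and $\nu$.

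\begin{theorem}\label{thm:LB}
Let $0<\nu\le1$ and $n\ge2$, and let $\Omega\subset\R^n$ contain the Euclidean unit ball. Suppose that a deterministic rule guarantees $\Gap(x_t)\le G_t$, with $G_t>0$, for all $t$ and for every concave potential whose gradient has modulus $r^\nu$ on $\Omega$. Then
\[
\sum_{t>n/2}G_t^{1/\nu}\ \ge\ 4^{-1-1/\nu}.
\]
\end{theorem}

\begin{remark}
Fix $N$, let each $\Omega^p$ be a unit ball, and let $n\to\infty$. The theorem excludes every bound $\mathcal O((\log n)^k\,t^{-\nu-c})$ with $c>0$. It also excludes the dimension-free bound $\mathcal O((t\log^2t)^{-\nu})$. Together with Corollary~\ref{cor:MG}, it shows that the optimal dimension-free rate of actual play is $t^{-\nu}$ up to logarithms. This rate is the same for monotone games and for concave potential games. It is also the same for uncoupled rules and for centralized ones.
\end{remark}

\begin{remark}
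The obstruction is a limit on speed. A step of length $\rho$ into unexplored territory may meet a gradient of size $\rho^\nu$. A rule that keeps every gap small must therefore take short steps, and it still has a constant distance to cover. A method that only has to output a good point at the end is free of this constraint.
\end{remark}

\section{Case Studies}\label{sec:cases}

\begin{example}[\textbf{Irregular Delays}]
Let $U$ be monotone with modulus $Lr$. Suppose that $g^p_t=U^p(x_{t-\tau^p_t})$, where the delays $\tau^p_t\in\{1,\dots,\tau\}$ are arbitrary and only $\tau$ is known. By Minkowski's inequality,
\[
\|g_t-U(x_t)\|_2\le\sum_{s=\max\{1,t-\tau+1\}}^t\|U(x_s)-U(x_{s-1})\|_2
\le Lv_t\sum_{s=\max\{1,t-\tau+1\}}^t\frac ts .
\]
The last sum is at most $2\tau$ if $t\ge2\tau$, and at most $2\tau(1+\log\tau)$ otherwise. Theorem~\ref{thm:MG} applies with $\omega(r)=2\tau(1+\log\tau)Lr$ and $\delta_t=0$. With a constant step size it gives $\Gap(x_t)=\widetilde{\mathcal O}(\tau LD^2/t)$. The signals need no time stamps.
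\end{example}

\begin{example}[\textbf{Nonlinear Games on Simplices}]
Let $\Omega^p$ be the simplex on $n_p\ge2$ actions with the $1$-norm, and let $\vartheta^p(y)=\sum_iy_i\log(n_py_i)$. Then $C^p_\epsilon$ is the softmax map and $R^p=\log n_p$. For $\beta_1^p$ of order $L$, Theorem~\ref{thm:AC} gives
\[
\Gap(x_t)\le\frac{CL}{t}\sum_p\log n_p .
\]
This covers smooth convex-concave games and nonatomic congestion games with asymmetric monotone costs. Such games need not have linear payoffs.
\end{example}

\begin{example}[\textbf{Monotone Mean Field Games}]
Consider a mean field game with horizon $H$, finitely many states and $d\ge2$ actions, whose transitions do not depend on the population. Let $\Omega$ be the polytope of state-action flows $x=(x_h)_{h\le H}$, and let $U(x)=(r_h(x_h))_{h\le H}$ be the rewards. Assumption~\ref{as:mono} is the Lasry--Lions condition, and the gap is the exploitability. Suppose that $\|r_h(x_h)-r_h(x_h')\|_\infty\le L_0\|x_h-x_h'\|_1$.

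Use the norm $\max_h\|x_h\|_1$, for which $L=HL_0$. Take
\[
\vartheta(x)=\sum_{h,s,a}x_h(s,a)\log\frac{d\,x_h(s,a)}{\sum_bx_h(s,b)}\in[0,H\log d].
\]
Its Bregman divergence is the relative entropy between the laws of the trajectories, so it is $1$-strongly convex by Pinsker's inequality. The mirror map is one pass of entropy-regularized dynamic programming. For $\beta_1$ of order $L$, the exploitability in round $t$ of \eqref{eq:OAC} is at most $CH^2L_0\log d/t$, whatever the number of states. The order $1/t$ was obtained for continuous-time fictitious play in \cite{Perrin}.
\end{example}

\section{Conclusions}\label{sec:concl}

In monotone games with a $\nu$-H\"older pseudo-gradient, the gap of actual play can be made $t^{-\nu}$ up to logarithms, and a potential does not improve the exponent. Memory at all time scales attains this rate and withstands errors and delays. In Lipschitz games, the rate $1/t$ holds for every mirror map.

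Several questions remain. Theorem~\ref{thm:MG} is Euclidean, and its rule uses $\omega$ and stores the past strategies. Theorem~\ref{thm:AC} has none of these restrictions, but it needs exact feedback and a Lipschitz game. We do not know a single rule with both sets of advantages. We have not optimized the powers of the logarithm in \eqref{eq:main}. Finally, Theorem~\ref{thm:LB} concerns deterministic rules and the gap \eqref{eq:gap}. When payoffs are strictly concave in a player's own strategy, the gain from deviating may decay faster than this gap.

\section{Appendix}\label{sec:app}

Until the end of the proof of Corollary~\ref{cor:MG}, all norms are Euclidean. Put
\[
a_u=\sum_{j:\,2^j\ge u}\lambda_j2^{-j},\qquad
F_t=\sum_{u\ge1}a_u(x_t-x_{t-u}),\qquad
e_t=\|g_t-U(x_t)\|.
\]
Then $\sum_{u\ge1}a_u=1$, and \eqref{eq:MG} reads $x_t=\pi_\Omega(x_t-F_t+\gamma_tg_t)$. Hence
\begin{equation}\label{eq:normal}
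g_t-F_t/\gamma_t\in N_\Omega(x_t),\qquad t\ge1 .
\end{equation}
Fix $T\ge1$ and let $\ell=3+\log_2T$.

\begin{lemma}\label{lem:kernel}
For $1\le t\le T$,
\[
a_t\le\frac{\ell^2}{t^2},\qquad
\sum_{u\ge t}a_u\le\frac{\ell^2}{t},\qquad
\sum_{u=1}^{t-1}a_u\frac{u}{t-u}\le\frac{2\ell^3}{t}.
\]
\end{lemma}

\begin{proof}
Let $j=\lceil\log_2t\rceil$, so that $(j+1)(j+2)\le\ell^2$. For $i\ge0$ we have $\lambda_{j+i}\le\lambda_j(i+1)(i+2)2^{-i-1}$. Therefore $\sum_{i\ge j}\lambda_i\le8\lambda_j\le\ell^2/t$. Only the windows of length $2^i\ge t$ contribute to $a_u$ for $u\ge t$, which gives the first two bounds. By the first bound, the third sum is at most
\[
\ell^2\sum_{u<t}\frac1{u(t-u)}=\frac{2\ell^2}{t}\sum_{u<t}\frac1u\le\frac{2\ell^3}{t}.\qedhere
\]
\end{proof}

Define the velocity at scale $2^j$, and its weighted maximum, by
\[
w_j(t)=\frac{x_t-x_{t-2^j}}{2^j},\qquad
A_j=\max_{1\le t\le T}t\|w_j(t)\|,\qquad
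A=\sup_{j\ge0}A_j .
\]
Note that $w_j(t)=0$ for $t\le0$ and that $A_j\le TD2^{-j}$. Since $\|x_s-x_{s-1}\|\le A/s$, we have
\begin{equation}\label{eq:incr}
\|x_t-x_{t-u}\|\le\frac{Au}{t-u},\qquad 1\le u<t\le T.
\end{equation}
Using the bound $D$ for $u\ge t$, Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:force}
t\|F_t\|\le2\ell^3A+\ell^2D,\qquad1\le t\le T.
\end{equation}
The next lemma is the main step. It uses no continuity of $U$.

\begin{lemma}\label{lem:speed}
Suppose that $\gamma_t$ is nonincreasing and $t\gamma_t$ is nondecreasing. Let $E=\max_{1\le t\le T}t\gamma_te_t$. Then $A\le768\,\ell^3D+86E$.
\end{lemma}

\begin{proof}
Let $\Lambda=576\ell^3$ and $k_j=2^j\lambda_{j+1}=(j+2)(j+3)/32$. We claim that
\begin{equation}\label{eq:claim}
A_j\ge\Lambda D\quad\Longrightarrow\quad
k_j(A_j-A_{j+1})\le4E+9\ell^3A/\Lambda .
\end{equation}
Fix such a $j$. Put $h=2^j$, let $t$ attain the maximum that defines $A_j$, and put $s=t-h$. Since $\Lambda D\le A_j\le tD/h$, we have $h/t\le1/\Lambda$. In particular $s\ge t/2$, $s\ge1$ and $j\le\log_2T$. Also $A\ge D$, so \eqref{eq:force} gives $t\|F_t\|\le3\ell^3A$. Let $\xi$ be the unit vector in the direction of $x_t-x_s$. We bound $\ip{\xi}{F_t-F_s}$ from both sides.

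\emph{Upper bound.} By \eqref{eq:normal}, the monotonicity of the normal cone and Assumption~\ref{as:mono},
\begin{equation}\label{eq:pair}
\ip{\xi}{F_t/\gamma_t-F_s/\gamma_s}\le\ip{\xi}{g_t-g_s}\le e_t+e_s .
\end{equation}
The hypotheses on the step sizes give $1\le\gamma_s/\gamma_t\le t/s\le1+2h/t\le2$. Multiplying \eqref{eq:pair} by $t\gamma_s$, we obtain
\begin{equation}\label{eq:upper}
t\ip{\xi}{F_t-F_s}\le t\gamma_s(e_t+e_s)+\Big(\frac{\gamma_s}{\gamma_t}-1\Big)t\|F_t\|
\le4E+6\ell^3A\,\frac ht .
\end{equation}

\emph{Lower bound.} The weights $a_u$ do not depend on time, so
\[
\ip{\xi}{F_t-F_s}=h\sum_{u\ge1}a_u\sigma_u,\qquad
\sigma_u=\ip{\xi}{w_j(t)-w_j(t-u)}.
\]
Here $\ip{\xi}{w_j(t)}=A_j/t$. Thus $\sigma_u\ge0$ for $u\ge t$, while for $u<t$,
\[
\sigma_u\ge\frac{A_j}{t}-\frac{A_j}{t-u}\ge-\frac At\cdot\frac u{t-u}.
\]
We treat the window of length $2h$ separately. Let $b_u=\lambda_{j+1}/(2h)$ for $u\le2h$ and $b_u=0$ otherwise, so that $0\le b_u\le a_u$. By Lemma~\ref{lem:kernel},
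\[
th\sum_{u\ge1}(a_u-b_u)\sigma_u\ge-2\ell^3A\,\frac ht .
\]
For the remaining part, the identity $w_{j+1}(r)=\frac12(w_j(r)+w_j(r-h))$ gives
\[
\Big\|\frac1{2h}\sum_{u=1}^{2h}w_j(t-u)\Big\|
=\Big\|\frac1h\sum_{u=1}^{h}w_{j+1}(t-u)\Big\|\le\frac{A_{j+1}}{s}.
\]
Therefore
\[
th\sum_{u\ge1}b_u\sigma_u\ge k_j\Big(A_j-\frac tsA_{j+1}\Big)
\ge k_j(A_j-A_{j+1})-2k_jA\,\frac ht .
\]
Since $2k_j\le\ell^3$, adding the two parts gives
\[
t\ip{\xi}{F_t-F_s}\ge k_j(A_j-A_{j+1})-3\ell^3A\,\frac ht .
\]
Together with \eqref{eq:upper} and $h/t\le1/\Lambda$, this proves \eqref{eq:claim}.

Now take any $j$. Since $A_i\to0$, there is a first index $j'\ge j$ with $A_{j'}<\Lambda D$. Apply \eqref{eq:claim} at the scales $j,\dots,j'-1$, and use $\sum_{i\ge0}1/k_i=16$. This gives
\[
A_j\le\Lambda D+16\big(4E+9\ell^3A/\Lambda\big)=576\ell^3D+64E+A/4 .
\]
Taking the supremum over $j$ and solving for $A$ proves the lemma.
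\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:MG}}]
The step sizes satisfy the hypotheses of Lemma~\ref{lem:speed}, because $\omega$ is nondecreasing and $\omega(r)/r$ is nonincreasing. Let $\Delta=\max_{1\le t\le T}t\gamma_t\delta_t$. For $t\le T$ we have $v_t\le A/t$, and so $e_t\le(1+A/D)\,\omega(D/t)+\delta_t$. Hence
\[
E\le(D+A)/200+\Delta .
\]
Substitute this into Lemma~\ref{lem:speed}. Since $86/200<1/2$, the term in $A$ can be absorbed, and
\begin{equation}\label{eq:AE}
A+E\le C(\ell^3D+\Delta).
\end{equation}
By \eqref{eq:normal} and \eqref{eq:force}, every $y\in\Omega$ satisfies
\[
\ip{U(x_T)}{y-x_T}\le D\Big(\frac{\|F_T\|}{\gamma_T}+e_T\Big)
\le\frac{D\,(2\ell^3A+\ell^2D+E)}{T\gamma_T}
\le\frac{CD\,(\ell^6D+\ell^3\Delta)}{T\gamma_T}.
\]
Since $t\gamma_t=D/(200\,\omega(D/t))$, this is \eqref{eq:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:MG}}]
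Part (i) is \eqref{eq:main} with $\delta_t=0$. For (ii), \eqref{eq:AE} shows that $\max\{A,D\}/T\le v$ for all large $T$, where $v=C\delta/L$. Use \eqref{eq:incr} for $u\le T/2$, and $D\le2uv$ for $u>T/2$. This gives
\[
\|F_T\|\le\sum_{u\ge1}a_u\min\{2uv,D\}.
\]
Lemma~\ref{lem:kernel}, applied with horizon $u$, gives $a_u\le(3+\log_2u)^2/u^2$. Splitting the sum at $u=D/v$ yields $\|F_T\|\le Cv\log^3(2+D/v)$. Finally, $e_T\le Lv+\delta$ and $\Gap(x_T)\le D(200L\|F_T\|+e_T)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:AC}}]
We now use the players' norms. Strong convexity at a midpoint shows that $\Omega^p$ has squared diameter at most $8R^p$. So the diameter of $\Omega$ is at most $D$, where now $D^2=8\sum_pR^p$. Also $\beta_t^p\le\beta^p_{t+1}\le\frac54\beta^p_t$. Write
\begin{gather*}
d^p_t=\|y^p_t-y^p_{t-1}\|,\qquad d_t=\|y_t-y_{t-1}\|,\qquad
\psi_t(y)=\sum_p\beta^p_t\vartheta^p(y^p),\\
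\Theta_t=\sum_p\beta^p_tR^p,\qquad
V_t=\frac1{\alpha_t}\ip{U(\bar x_t)}{y_t-\bar x_t}.
\end{gather*}
Then $0\le\psi_t\le\Theta_t$. Since $\alpha_1=1$, we have $V_1=0$.

\emph{Step 1: a recursion.} The point $y_t$ maximizes the strongly concave function $\ip{U(x_t)}{\cdot}-\alpha_t\psi_t$. Moreover $\bar x_t-x_t=\alpha_t(y_t-y_{t-1})$, so $\|U(\bar x_t)-U(x_t)\|_\star\le L\alpha_td_t$. Hence, for all $y\in\Omega$,
\begin{equation}\label{eq:opt}
\frac1{\alpha_t}\ip{U(\bar x_t)}{y-y_t}
\le\psi_t(y)-\psi_t(y_t)-\frac12\sum_p\beta_t^p\|y^p-y^p_t\|^2+Ld_t\|y-y_t\| .
\end{equation}
Let $t\ge2$. Both $\bar x_t-\bar x_{t-1}$ and $y_t-\bar x_t$ are positive multiples of $y_t-\bar x_{t-1}$. By monotonicity,
\[
\alpha_tV_t=(1-\alpha_t)\ip{U(\bar x_t)}{y_t-\bar x_{t-1}}
\le(1-\alpha_t)\ip{U(\bar x_{t-1})}{y_t-\bar x_{t-1}} .
\]
Write $y_t-\bar x_{t-1}=(y_{t-1}-\bar x_{t-1})+(y_t-y_{t-1})$, and apply \eqref{eq:opt} at time $t-1$ with $y=y_t$. Since $(1-\alpha_t)\alpha_{t-1}/\alpha_t=(t-1)/t$, we obtain
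\begin{equation}\label{eq:rec}
\begin{gathered}
tV_t\le(t-1)(V_{t-1}+B_t),\\
B_t=\psi_{t-1}(y_t)-\psi_{t-1}(y_{t-1})-\frac12\sum_p\beta^p_{t-1}(d^p_t)^2+Ld_{t-1}d_t .
\end{gathered}
\end{equation}

\emph{Step 2: $V_t$ and $\Theta_t$ are at most $CK$.} Taking $y=\bar x_t$ in \eqref{eq:opt} gives
\begin{equation}\label{eq:Vlow}
V_t\ge\psi_t(y_t)-\psi_t(\bar x_t)-LDd_t\ge-\Theta_t-LD^2 .
\end{equation}
By convexity, $\psi_t(y_t)-\psi_t(\bar x_t)\ge\frac{t-1}2\big(\psi_t(\bar x_t)-\psi_t(\bar x_{t-1})\big)$. So \eqref{eq:rec} yields
\[
V_t-V_{t-1}\le B_t-\frac{V_t}{t-1}
\le B_t-\frac12\big(\psi_t(\bar x_t)-\psi_t(\bar x_{t-1})\big)+\frac{LDd_t}{t-1}.
\]
We sum over $2\le t\le T$. If $b_t\ge0$ is nondecreasing and $\theta_t\in[0,R]$, summation by parts gives $|\sum_{t=2}^Tb_t(\theta_t-\theta_{t-1})|\le b_TR$. So the terms in $\psi$ contribute at most $\frac32\Theta_T$. For the other terms we use $2d_{t-1}d_t\le d_{t-1}^2+d_t^2$ and $2Dd_t/(t-1)\le d_t^2+D^2/(t-1)^2$. The result is
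\begin{equation}\label{eq:sum}
V_T+\frac12\sum_p\sum_{t=2}^T(\beta^p_{t-1}-3L)(d^p_t)^2\le\frac32\Theta_T+2LD^2 .
\end{equation}
The update of $\beta^p_t$ implies
\[
\beta^p_{t-1}(d^p_t)^2\ge24R^p(\beta^p_{t+1}-\beta^p_t),\qquad
(d^p_t)^2\le64R^p\log(\beta^p_{t+1}/\beta^p_t).
\]
The rounds with $\beta^p_{t-1}<6L$ form an initial segment, on which $\beta^p_{t+1}<10L$. Over these rounds the sum of $(d^p_t)^2$ is therefore at most $64R^p\log_+(10L/\beta^p_1)$. In all other rounds, $\beta^p_{t-1}-3L\ge\beta^p_{t-1}/2$. Hence the double sum in \eqref{eq:sum} is at least
\[
12(\Theta_T-\Theta_2)-192L\sum_pR^p\log_+(10L/\beta^p_1)\ \ge\ 12\Theta_T-CK .
\]
It follows that $V_T+\frac92\Theta_T\le CK$. By \eqref{eq:Vlow}, both $\Theta_T$ and $V_T$ are at most $CK$.

\emph{Step 3: the gap of the played profile.} For $t\ge2$ and $y\in\Omega$,
\[
\ip{U(x_t)}{y-x_t}=\ip{U(x_t)}{y-y_t}+\ip{U(x_t)}{y_t-\bar x_t}+\alpha_t\ip{U(x_t)}{y_t-y_{t-1}} .
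\]
The first term is at most $\alpha_t\Theta_t$, by the choice of $y_t$. The second is at most $\alpha_t(V_t+LD^2)$. For the third, the choice of $y_{t-1}$ gives
\[
\ip{U(x_t)}{y_t-y_{t-1}}\le\ip{U(x_{t-1})}{y_t-y_{t-1}}+LD^2\le\Theta_{t-1}+LD^2 .
\]
With Step 2, this proves \eqref{eq:ACrate}.

\emph{Step 4: convergence.} By Step 2, $\beta^p_t$ increases to a finite limit. Hence $\sum_td_t^2<\infty$, and $\psi_t$ converges uniformly to $\psi=\sum_p\beta^p_\infty\vartheta^p$. Let $x^\star$ be the unique minimizer of $\psi$ on the convex set $\mathcal E$ of NE.

We have $B_s\le\psi_s(y_s)-\psi_{s-1}(y_{s-1})+Ld_{s-1}d_s$. Iterating \eqref{eq:rec} and applying Kronecker's lemma to the summable sequence $d_{s-1}d_s$, we get
\[
V_t\le\frac1t\sum_{s=2}^t(s-1)B_s\le\psi_t(y_t)-\frac1t\sum_{s=1}^t\psi_s(y_s)+o(1).
\]
On the other hand, $\ip{U(\bar x_t)}{x^\star-\bar x_t}\ge\ip{U(x^\star)}{x^\star-\bar x_t}\ge0$. So \eqref{eq:opt} with $y=x^\star$ gives $V_t\ge\psi_t(y_t)-\psi_t(x^\star)-LDd_t$. Therefore
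\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\frac1t\sum_{s=1}^t\psi(y_s)\le\psi(x^\star).
\end{equation}
By \eqref{eq:ACrate} and compactness, the distance from $x_t$ to $\mathcal E$ tends to zero, and so does that from $\bar x_t$. Since $\mathcal E$ is convex, the same holds for
\[
\hat y_t:=\frac1t\sum_{s=1}^ty_s=\frac1{2t}\Big((t+1)\bar x_t+\sum_{s=1}^{t-1}\bar x_s\Big).
\]
Thus $\liminf_t\psi(\hat y_t)\ge\psi(x^\star)$. Strong convexity at the midpoints $(y_s+y_{s'})/2$ and Jensen's inequality give
\[
\psi(\hat y_t)+\frac{\min_p\beta^p_1}{8t^2}\sum_{s,s'=1}^t\|y_s-y_{s'}\|^2\le\frac1t\sum_{s=1}^t\psi(y_s).
\]
By \eqref{eq:limsup}, the second term on the left tends to zero and $\psi(\hat y_t)\to\psi(x^\star)$. Uniqueness of $x^\star$ gives $\hat y_t\to x^\star$, and hence $\frac1t\sum_{s\le t}\|y_s-x^\star\|\to0$. Finally, $\bar x_t$ is an average of $y_1,\dots,y_t$ with weights at most $2/t$. So $\bar x_t\to x^\star$ and $x_t\to x^\star$.
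\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:LB}}]
Norms are Euclidean again, and $D$ is the diameter of $\Omega$. We may assume that the series converges. Then $TG_T^{1/\nu}\to0$ along some sequence $T\to\infty$. Let $m=\lfloor n/2\rfloor$ and define
\[
q(z)=\tfrac12(z_1-2^{-m})^2+\tfrac12\sum_{i=1}^{m-1}(z_{i+1}-2z_i)^2,\qquad z\in\R^m .
\]
This strongly convex function vanishes only at $z^\star_i=2^{i-m-1}$. We have $\|z^\star\|<1$ and $z^\star_m=\frac12$. So there is $c>0$ with $q(z)\ge c$ whenever $z_m\le\frac14$.

For orthonormal vectors $\xi_1,\dots,\xi_m\in\R^n$, put $Q(x)=q(\ip{\xi_1}{x},\dots,\ip{\xi_m}{x})$. Let $M$ bound both the norm and the $\nu$-H\"older constant of $\nabla Q$ on $\Omega$, for all choices of these vectors. Take $T>m$ in the above sequence, so large that $\epsilon=2G_T/c$ satisfies $\epsilon M\le\frac12$. Then $P_0=-\epsilon Q$ is an admissible potential.

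\emph{Step 1: hiding a direction.} We use the resisting oracle of Nemirovski and Yudin \cite{NY}. For $t=1,\dots,m$, once the rule has chosen $x_t$, pick a unit vector $\xi_t$ orthogonal to $x_1,\dots,x_t$ and to $\xi_1,\dots,\xi_{t-1}$. This is possible because $2t-1<n$. Then $\ip{\xi_i}{x_t}=0$ for all $i\ge t$. So $P_0(x_t)$ and $\nabla P_0(x_t)$ depend only on $\xi_1,\dots,\xi_t$, and the answers are consistent with the final function $P_0$.

Continue to run the rule on $P_0$, and put $\mu_t=\max_{s\le t}\ip{\xi_m}{x_s}$. Then $\mu_m=0$. The potential vanishes at $\sum_iz_i^\star\xi_i\in\Omega$, so concavity gives $\Gap(x)\ge\epsilon Q(x)$. This is at least $2G_T$ when $\ip{\xi_m}{x}\le\frac14$. Hence $\mu_T>\frac14$.

\emph{Step 2: limiting each advance.} Let $m<t\le T$, and suppose that $\rho_t=\mu_t-\mu_{t-1}$ is positive. Define
\[
P_t(x)=P_0(x)-\frac{\max\{\ip{\xi_m}{x}-\mu_{t-1},\,0\}^{1+\nu}}{2(1+\nu)} .
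\]
This function is concave, and its gradient has modulus $r^\nu$ on $\Omega$. Its values and gradients agree with those of $P_0$ at $x_1,\dots,x_{t-1}$. So the rule also plays $x_t$ in the game with potential $P_t$. Testing the gap of that game at $-\xi_m\in\Omega$ gives
\[
G_t\ge\ip{\nabla P_t(x_t)}{-\xi_m-x_t}\ge\tfrac12\rho_t^\nu(1+\mu_t)-\epsilon MD\ge\tfrac12\rho_t^\nu-\epsilon MD .
\]
Thus $\rho_t\le(4G_t)^{1/\nu}+(4\epsilon MD)^{1/\nu}$, which also holds when $\rho_t=0$. Summing over $t$,
\[
\frac14<\mu_T\le4^{1/\nu}\sum_{t>m}G_t^{1/\nu}+\Big(\frac{8MD}{c}\Big)^{1/\nu}TG_T^{1/\nu}.
\]
The constants $M$, $D$ and $c$ do not depend on $T$. Letting $T\to\infty$ along the chosen sequence completes the proof.
\end{proof}

\end{document}
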